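\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\GS}{\texttt{GreedyScore}}
\newcommand{\GW}{\texttt{GreedyWinner}}
\newcommand{\Deficit}{\mathit{Deficit}}
\newcommand{\Swaps}{\mathit{Swaps}}
\newcommand{\Far}{\mathit{Far}}

\begin{document}

\title{A Short Proof of the Success-Frequency Guarantee\\
for Greedily Finding Dodgson Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Winners under Charles Dodgson's 1876 voting system are hard to compute
in the worst case. Homan and Hemaspaandra nonetheless gave a
polynomial-time greedy algorithm that is right whenever it claims to be
sure. They proved that on a uniformly random election with $m\geq 2$
candidates and $n$ voters it is unsure with probability less than
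$2(m^2-m)e^{-n/(8m^2)}$. We give a simpler proof. The algorithm is
unsure exactly when, for some candidates $c$ and $d$, at least half of
the voters put $d$ two or more places above $c$. A one-line count, with
no appeal to a concentration inequality, then gives the stronger bound
$(m^2-m)e^{-2n/m^2}$.
\end{abstract}

\section{Introduction}

Imagine five voters, each of whom lists candidates $a$, $b$, and $c$
from least to most preferred. Two of them write $(a,b,c)$, two write
$(b,c,a)$, and one writes $(c,a,b)$. Majorities then favor $b$ over $a$,
$c$ over $b$, and $a$ over $c$. So the election has no \emph{Condorcet
winner}~\cite{Con85}, that is, no candidate who defeats every rival by a
strict majority. Still, $a$ comes close. In the first vote $b$ is
directly above $a$, and exchanging the two makes $a$ a Condorcet winner.
Had three of the five voters written $(a,c,b)$, no single exchange of
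neighbors could have done this, since in those votes $b$ is two places
above $a$. Votes of this kind, in which a rival is out of immediate
reach, are the only ones our probabilistic analysis will need to count.

Dodgson~\cite{Dod76} proposed electing the candidates who need the
fewest exchanges of neighbors to become Condorcet winners. Recognizing
these candidates is NP-hard~\cite{BTT89}, and indeed is complete for
parallel access to NP~\cite{HHR97}. However, Homan and
Hemaspaandra~\cite{HH09} designed a polynomial-time heuristic, \GW, that
labels each of its answers ``definitely'' or ``maybe.'' Their main
theorem says that the answers labeled ``definitely'' are correct, and
that in a uniformly random election with $m$ candidates and $n$ voters,
the probability that some candidate elicits a ``maybe'' is less than
\[
  2(m^2-m)\,e^{-n/(8m^2)}.
\]
We reprove this theorem, for the same algorithm and the same
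distribution, as Theorem~\ref{t:main}.

Several other papers treat closely related questions. McCabe-Dansted,
Pritchard, and Slinko~\cite{MPS08} independently found that exchanges
with immediate neighbors usually suffice. They prove exponential
convergence for a fixed number of candidates, using a variant of the
score in which tying a rival is enough. Xia and Zheng~\cite{XZ22} use
Hoeffding's inequality to carry the analysis of the greedy algorithm
over to a semi-random model. Erd\'elyi et al.~\cite{EHRS08} relate
guarantees of this type to average-case polynomial time, and
Caragiannis, Hemaspaandra, and Hemaspaandra~\cite{CHH16} survey the
area.

The argument nearest to ours is the original one in~\cite{HH09}, and
there are three differences. The first concerns what is counted. For
each pair of candidates $c,d$, that proof follows two quantities: how
many votes have $d$ above $c$, and how many have $d$ directly above $c$.
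It chooses a threshold for each, namely $(2mn+n)/(4m)$ and $3n/(4m)$,
proves that meeting both thresholds is sufficient for success, and
bounds the two ways of missing them separately. We observe that the
algorithm's test depends only on the \emph{difference} of the two
quantities, and that this difference is itself a binomial random
variable. The thresholds, the sufficiency argument, and one of the two
tail estimates thus disappear. We have not seen this observation in
earlier work.

The second difference concerns tools. The original proof applies a
Chernoff bound to two families of centered random variables. Our one
remaining tail starts exactly at $n/2$, and such a tail can be bounded
term by term in a line. That line is not new. It is the usual
Bhattacharyya estimate for majority decoding of a repetition code (see,
e.g.,~\cite{VO79}), and it can also be read as a quantitative form of
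Condorcet's jury theorem~\cite{Con85}. We give it in full.

The third difference is that the shorter argument yields more: The
exponent improves by a factor of 16. With 10 candidates and 1000 voters,
for example, the original bound exceeds 1 and ours is below
$2\cdot 10^{-7}$.

The algorithms, and the reason that their ``definitely'' answers are
correct, are due to Homan and Hemaspaandra. We include that argument as
well, so no proof below relies on a cited result.

\section{Dodgson Elections and Scores}

An \emph{election} $(C,V)$ consists of a set $C$ of $m\geq 1$ candidates
and a list $V$ of $n\geq 1$ \emph{votes}, each a strict linear order on
$C$. A candidate is \emph{above} another in a vote if the vote prefers
the former to the latter. If $d$ is above $c$, we say that $d$ is
\emph{directly above} $c$ when no candidate lies between them, and
\emph{far above} $c$ otherwise.

A \emph{swap} exchanges two neighboring candidates in one vote.
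Candidate $c$ is a \emph{Condorcet winner} if, for every $d\neq c$, more
than $n/2$ votes have $c$ above $d$. The \emph{Dodgson score} of $c$ is
the length of a shortest sequence of swaps after which $c$ is a
Condorcet winner. The \emph{Dodgson winners} are the candidates of
minimum score.

\section{The Two Greedy Algorithms}\label{s:alg}

We first recall the correctness notion and the algorithms
of~\cite{HH09}.

\begin{definition}[\cite{HH09}]
Consider an algorithm that returns an answer together with one of the
labels ``definitely'' and ``maybe.'' It is \emph{self-knowingly correct}
for a function $f$ if its answer equals $f(x)$ on every input $x$ for
which its label is ``definitely.''
\end{definition}

\paragraph{The algorithm $\GS(C,V,c)$.}
For each $d\neq c$, compute the following numbers.
\begin{itemize}
\item $\Deficit[d]$ is the number of votes with $d$ above $c$, minus the
number with $c$ above $d$.
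\item $\Swaps[d]$ is the number of votes with $d$ directly above $c$.
\item $k_d$ is the least integer $k\geq 0$ such that $\Deficit[d]<2k$.
Explicitly, $k_d=\lfloor \Deficit[d]/2\rfloor+1$ if $\Deficit[d]\geq 0$,
and $k_d=0$ otherwise.
\end{itemize}
If $\Deficit[d]<2\,\Swaps[d]$ for every $d\neq c$, return
$\sum_{d\neq c}k_d$ with the label ``definitely.'' Otherwise return that
sum plus the number of $d$ that fail the test, with the label ``maybe.''

\paragraph{The algorithm $\GW(C,V,c)$.}
Run \GS\ on every candidate. Answer ``yes'' if no candidate receives a
smaller value than $c$ does, and ``no'' otherwise. Use the label
``definitely'' if all $m$ runs did, and ``maybe'' otherwise.

\medskip

For distinct $c$ and $d$, let $\Far(c,d)$ be the number of votes in
which $d$ is far above $c$. The first item of the next theorem is
from~\cite{HH09}. The second is the observation that shortens the
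analysis.

\begin{theorem}\label{t:alg}
\begin{enumerate}
\item\label{i:skc} \GS\ and \GW\ run in polynomial time and are
self-knowingly correct for, respectively, the Dodgson score of $c$ and
the question of whether $c$ is a Dodgson winner.
\item\label{i:far} $\GS(C,V,c)$ says ``maybe'' if and only if
$\Far(c,d)\geq n/2$ for some $d\neq c$.
\end{enumerate}
\end{theorem}

\begin{proof}
For item~\ref{i:skc}, one pass through the votes fills the counters of
\GS, so both algorithms take polynomial time. Now, $c$ is a Condorcet
winner exactly when all its deficits are negative. A swap of $c$ with
$d$ changes $\Deficit[d]$ by two, and no other swap changes it. So any
sequence that makes $c$ a Condorcet winner swaps $c$ with each $d$ at
least $k_d$ times, and the score is at least $\sum_{d\neq c}k_d$.

If the label is ``definitely,'' then $k_d\leq\Swaps[d]$ for each $d$, by
the minimality of $k_d$. We may therefore swap $c$ with $d$ in $k_d$ of
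the votes that have $d$ directly above $c$. No vote is chosen twice,
since a vote has at most one candidate directly above $c$. These swaps
make all deficits negative, so the score is exactly $\sum_{d\neq c}k_d$.
Finally, when \GW\ says ``definitely'' it has compared the true scores,
and so its answer is right.

For item~\ref{i:far}, exactly $\Swaps[d]+\Far(c,d)$ of the $n$ votes
have $d$ above $c$. Thus
\[
  \Deficit[d]=2\,\Swaps[d]+2\,\Far(c,d)-n,
\]
and the test $\Deficit[d]<2\,\Swaps[d]$ says precisely that
$\Far(c,d)<n/2$.
\end{proof}

When all $m$ runs of \GS\ say ``definitely,'' every score is known. The
guarantees below therefore also cover the task of listing all the
Dodgson winners.

\section{Analysis of the Frequency of ``Maybe''}\label{s:freq}

In this section the $n$ votes are drawn independently and uniformly from
the $m!$ orders on $C$. Equivalently, each of the $(m!)^n$ elections is
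equally likely.

The idea is as follows. Suppose we raise $c$ by one place in every vote
in which it is not already on top. The rivals who remain above $c$ are
those who were far above it, so by Theorem~\ref{t:alg} \GS\ is sure of
its answer exactly when this move makes $c$ a Condorcet winner. After
the move, each voter prefers $c$ to a given rival with probability
$1/2+1/m$, and a large electorate with that bias is very likely to give
$c$ a majority.

\begin{theorem}\label{t:freq}
Let $m\geq 2$ and $n\geq 1$.
\begin{enumerate}
\item\label{i:score} For each $c\in C$, the probability that
$\GS(C,V,c)$ says ``maybe'' is at most $(m-1)e^{-2n/m^2}$.
\item\label{i:winner} The probability that $\GW(C,V,c)$ says ``maybe''
for at least one $c\in C$ is at most $(m^2-m)e^{-2n/m^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:alg}.\ref{i:far}, the event in item~\ref{i:score} is
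the union of the events $\Far(c,d)\geq n/2$ over the $m-1$ rivals $d$.
The event in item~\ref{i:winner} is their union over all $m^2-m$ ordered
pairs of distinct candidates. Both claims follow on summing the bound of
Lemma~\ref{l:far} below.
\end{proof}

It remains to treat a single pair.

\begin{lemma}\label{l:far}
For distinct $c,d\in C$,
\[
  \Pr\bigl(\Far(c,d)\geq n/2\bigr)\leq(1-4/m^2)^{n/2}\leq e^{-2n/m^2}.
\]
\end{lemma}

\begin{proof}
A vote has $d$ above $c$ with probability $1/2$. It has $d$ directly
above $c$ with probability $(m-1)!/m!=1/m$, as one sees by treating the
two as a single block. So it has $d$ far above $c$ with probability
$p=1/2-1/m$. Let $q=1-p=1/2+1/m$. Since $p<q$, we have
$p^jq^{n-j}\leq(pq)^{n/2}$ whenever $j\geq n/2$. Hence
\[
  \Pr\bigl(\Far(c,d)\geq n/2\bigr)
  =\sum_{j\geq n/2}\binom{n}{j}p^jq^{n-j}
  \leq 2^n(pq)^{n/2}
  =(1-4/m^2)^{n/2}.
\]
The lemma's second inequality follows from $1-x\leq e^{-x}$.
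\end{proof}

We now have the main theorem of~\cite{HH09} (Theorem~4.4 in the arXiv
version), with a smaller bound.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item On every input $(C,V,c)$ on which it says ``definitely,'' \GW\
correctly decides whether $c$ is a Dodgson winner of $(C,V)$.
\item For all $m,n\geq 1$, in a uniformly random election with $m$
candidates and $n$ votes, the probability that \GW\ says ``maybe'' for
at least one candidate is at most $(m^2-m)e^{-2n/m^2}$. For $m\geq 2$
this is strictly less than $2(m^2-m)e^{-n/(8m^2)}$.\footnote{The strict
inequality is stated in~\cite{HH09} for all $m\geq 1$. At $m=1$ both of
its sides are zero, so in that trivial case it must be read as ``at
most.''}
\end{enumerate}
\end{theorem}

\begin{proof}
The first item is part of Theorem~\ref{t:alg}.\ref{i:skc}. For $m\geq 2$
the second follows from Theorem~\ref{t:freq}.\ref{i:winner}. For $m=1$
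there is no rival to test, and the label is always ``definitely.''
\end{proof}

\section{Conclusion and Open Directions}

The greedy algorithms' confidence test is a majority test on one
binomial count for each ordered pair of candidates. Once it is written
that way, the guarantee of Homan and Hemaspaandra follows from the fact
that the binomial coefficients sum to $2^n$.

Because the reformulation is exact, it also shows that for each fixed
$m\geq 3$ the exponential rate $(1-4/m^2)^{n/2}$ is the true one for
these algorithms. To see this, keep only the term $j=\lceil n/2\rceil$
of the sum in the proof of Lemma~\ref{l:far}. Its binomial coefficient
is at least $2^n/(n+1)$, and $p/q=(m-2)/(m+2)\geq 1/5$. So each
algorithm says ``maybe'' with probability at least
\[
  \frac{2^n}{n+1}\,(pq)^{n/2}\sqrt{p/q}
  \;\geq\;\frac{(1-4/m^2)^{n/2}}{\sqrt5\,(n+1)}.
\]

When $m$ grows, Theorem~\ref{t:main} shows that the probability of
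``maybe'' tends to zero provided that $n\geq(1+\epsilon)m^2\ln m$ for
some fixed $\epsilon>0$. We have not proved a matching lower bound in
that regime. Is $m^2\ln m$ a sharp threshold for \GW? And can some other
self-knowingly correct polynomial-time algorithm succeed with high
probability throughout the range below it?

\end{document}
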